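\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{Template estimation in quotient spaces:\\ inconsistency of the Fr\'echet mean by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devilliers, Allassonni\`ere, Trouv\'e and Pennec proved that, for a group acting isometrically on a Hilbert space, the Fr\'echet mean in the quotient misses the template whenever the projection folds the noisy data. We give a simpler proof of this theorem, in its full generality. The amount by which registration lowers the variance is a convex function of the candidate mean, and it vanishes at the origin. If it is positive at the template, it therefore keeps growing at first order beyond the template, where the ordinary variance grows only at second order. The quotient variance is never computed, differentiated or minimised. We also derive a sharp lower bound on the bias, and we give short proofs of the two companion theorems in which the template is a fixed point.
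\end{abstract}

\tableofcontents

\section{Introduction}

Signals, images and anatomical shapes are often modelled as noisy copies of a single template, each moved by an unknown element of a group. A standard way to recover the template is to work with orbits and to minimise the mean squared distance to the data in the quotient space. The minimisers are called Fr\'echet means. Three questions about this estimator are considered here.
\begin{enumerate}
\item Why does it miss the template, although the noise is centred?
\item By how much does it miss?
\item What happens when the whole group fixes the template?
\end{enumerate}

The failure was observed by Allassonni\`ere, Amit and Trouv\'e~\cite{AAT}. It was analysed by Bigot and Charlier~\cite{BC} for shifted curves, and by Miolane, Holmes and Pennec~\cite{MHP} for Gaussian noise on manifolds. The general result is the main theorem of Devilliers, Allassonni\`ere, Trouv\'e and Pennec~\cite[Theorem~4.1]{DATP}: if, with positive probability, the group can bring the noisy template strictly closer to the template, then the estimator is inconsistent.

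These authors first treat finite groups by differentiating the quotient variance. For an arbitrary group, they compute its restriction to the half-line through the template. This restriction is a parabola, and they locate its vertex. That proof takes half a page and is the simplest one we know of. The same radial computation is used in~\cite{DPA,DATP2} to study large noise. It is used again by Mixon, Needham and Willey~\cite{MNW}, who also show that the converse of the theorem is false.

We replace the computation by one qualitative fact: \emph{the difference between the variances in the top space and in the quotient is convex}. The proof then takes a few lines, and relies on no result about quotient spaces. Its ingredients are classical. The convexity of $m\mapsto\|m\|^2-\operatorname{dist}(m,A)^2$ for an arbitrary set $A$ is Asplund's device~\cite{Asp}. Playing a slope against a quadratic term is the usual first-order argument for differences of convex functions~\cite{HU}. The idea of comparing the template with its dilates is taken from~\cite{DATP}. What we add is the observation that the theorem is a direct consequence of this convexity.

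Section~\ref{sec:def} fixes the notation. Section~\ref{sec:main} contains the proof, compares it with the original one, and answers the second question. Section~\ref{sec:fixed} answers the third, in Hilbert spaces and on manifolds. For the main theorem alone, the reader can stop at the end of Section~\ref{sec:presence}.

\section{Definitions, notations and generative model}\label{sec:def}

Unless stated otherwise, the top space $M$ is a real Hilbert space of any dimension, and $G$ is any group acting \emph{isometrically}: each map $x\mapsto g\cdot x$ is linear and preserves the norm. The orbit of $x$ is written $[x]$, and the quotient $Q=M/G$ carries the pseudo-distance
\[
d_Q([m],[x])=\inf_{g\in G}\|g\cdot x-m\|.
\]
The infimum need not be attained. As an infimum of continuous functions of $x$, it is upper semicontinuous, hence Borel.

The \emph{noisy template} is a random variable $X$ in $M$ with $\E\|X\|^2<\infty$. The \emph{template} is $t_0=\E(X)$, and we put $\sigma^2=\E\|X-t_0\|^2$. One observes $S\cdot X$ for a hidden random $S\in G$. Since $[S\cdot X]=[X]$, the variable $S$ plays no further role.

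The variances in the top space and in the quotient are
\begin{align}
V(m)&=\E\|X-m\|^2=\sigma^2+\|m-t_0\|^2,\label{eq:V}\\
F(m)&=\E\Big(\inf_{g\in G}\|g\cdot X-m\|^2\Big).\label{eq:F}
\end{align}
Both are finite, since $0\le F\le V$. The orbit of a global minimiser of $F$ is a \emph{Fr\'echet mean} of $[X]$, and the orbit of a local minimiser is a \emph{Karcher mean}. The \emph{consistency bias} of a Fr\'echet mean $[m_\star]$ is $d_Q([t_0],[m_\star])$. The support of $X$ consists of the points all of whose open neighbourhoods have positive probability.

\section{Inconsistency for any group when the noisy template is folded}\label{sec:main}

\subsection{Presence of an inconsistency}\label{sec:presence}

\begin{theorem}[{\cite[Theorem~4.1]{DATP}}]\label{thm:main}
Let a group $G$ act isometrically on a Hilbert space $M$. Let $X$ be a random variable in $M$ with $\E\|X\|^2<\infty$ and mean $t_0$. If
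\begin{equation}\label{eq:fold}
\Prob\big(d_Q([t_0],[X])<\|X-t_0\|\big)>0,
\end{equation}
then $[t_0]$ is neither a Fr\'echet mean nor a Karcher mean of $[X]$.
\end{theorem}

\begin{proof}
Consider the \emph{registration gain}
\begin{equation}\label{eq:D}
D(m)=V(m)-F(m)=\E\Big(\sup_{g\in G}\big[\|X-m\|^2-\|g\cdot X-m\|^2\big]\Big).
\end{equation}
The bracket is affine in $m$, so $D$ is convex. Since $G$ preserves the norm, $D(0)=0$. Hence $D(t_0+st_0)\ge D(t_0)+sD(t_0)$ for $s\ge0$, and subtracting this from~\eqref{eq:V} gives
\begin{equation}\label{eq:descent}
F(t_0+st_0)\le F(t_0)-sD(t_0)+s^2\|t_0\|^2 .
\end{equation}
The supremum in~\eqref{eq:D} is never negative, so~\eqref{eq:fold} says that $D(t_0)>0$. Thus $F(t_0+st_0)<F(t_0)$ for all small $s>0$.
\end{proof}

\begin{remark}
The statement in~\cite{DATP} also assumes $t_0\ne0$, which follows from~\eqref{eq:fold}. It gives the hypothesis in a second form as well, namely $\Prob(\sup_g\ip{g\cdot X}{t_0}>\ip{X}{t_0})>0$. This is the same condition, because the bracket in~\eqref{eq:D} equals $2\ip{g\cdot X-X}{m}$. The theorem for finite groups~\cite[Theorem~3.1]{DATP} is a special case: the event in~\eqref{eq:fold} is that $X$ lies outside the closed Voronoi cell of $t_0$ relative to its orbit.
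\end{remark}

\subsection{Analysis of the proof}\label{sec:analysis}

The proof in~\cite{DATP} has four steps. It converts~\eqref{eq:fold} into a statement about dot products. It expands $a\mapsto F(at_0)$ as an explicit quadratic polynomial. It solves for the minimiser
\[
a_\star=\E\big(\sup\nolimits_g\ip{g\cdot X}{t_0}\big)\big/\|t_0\|^2 .
\]
Finally it deduces $a_\star>1$ from the converted hypothesis. The proof above uses the hypothesis as it stands, needs no formula for $F$ and solves no minimisation problem. The only explicit formula is the textbook identity~\eqref{eq:V}, and the only property of the action is $D(0)=0$.

Both proofs end by dilating the template. No other competitor is available in general: when $G=O(n)$ acts on $\R^n$ and $t_0\neq0$, every orbit is $[at_0]$ for some $a\ge0$.

The reasons given for the descent are different, however. The parabola comes from the invariance of the norm, whereas $D$ is convex for every action. Our argument therefore still applies when no norm is invariant.

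\begin{proposition}\label{prop:general}
Let $G$ act on the Hilbert space $M$ by arbitrary continuous maps, and define $F$ and $D$ by~\eqref{eq:F} and~\eqref{eq:D}. If $m_\star$ is a local minimiser of $F$, then
\begin{equation}\label{eq:reverse}
F(p)\le F(m_\star)+\|p-m_\star\|^2\qquad\text{for all }p\in M.
\end{equation}
In particular, if $t_0$ is a local minimiser of $F$, then it is a global minimiser of $D$.
\end{proposition}

\begin{proof}
The function $\varphi(m)=\|m-m_\star\|^2-F(m)$ differs from $D$ by an affine function, so it is convex. Put $m_s=m_\star+s(m_\star-p)$. For small $s>0$, convexity and then local minimality give
\[
s\big(\varphi(m_\star)-\varphi(p)\big)\le\varphi(m_s)-\varphi(m_\star)\le s^2\|m_\star-p\|^2 .
\]
Dividing by $s$ and letting $s\to0$ yields $\varphi(m_\star)\le\varphi(p)$, which is~\eqref{eq:reverse}. When $m_\star=t_0$, we have $\varphi=D-\sigma^2$.
\end{proof}

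Inequality~\eqref{eq:reverse} is known for barycentres in spaces of non-negative curvature; see~\cite[Theorem~3.2]{ALP} and the comment following it.

\begin{example}
Let $\Z$ act on $\R$ by translations, and let $t_0=0$. Then $D(m)=\E(\gamma(X-m))$, where $\gamma(y)=\max_{k\in\Z}(2ky-k^2)$ vanishes on $[-\frac12,\frac12]$ and increases strictly on $[\frac12,\infty)$. If $X\ge-\frac14$ and $\Prob(X>\frac12)>0$, then $D(\frac14)<D(0)$, so the estimator is inconsistent.

Folding alone is not sufficient for this action. If $X=\pm1$ with equal probabilities, then~\eqref{eq:fold} holds and yet $F(t_0)=0$. The role of the invariant norm in Theorem~\ref{thm:main} is thus to supply a point where the gain is smaller than at the template.
\end{example}

\subsection{Lower and upper bounds of the consistency bias}

We return to isometric actions.

\begin{proposition}\label{prop:bias}
Suppose that $t_0\ne0$, and put $b=D(t_0)/(2\|t_0\|)$. Every Fr\'echet mean $[m_\star]$ of $[X]$ satisfies
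\[
b\ \le\ \|m_\star\|-\|t_0\|\ \le\ d_Q([t_0],[m_\star])\ \le\ 2\sigma .
\]
\end{proposition}

\begin{proof}
Taking $s=b/\|t_0\|$ in~\eqref{eq:descent} gives
\[
F(m_\star)\le F(t_0)-b^2=\sigma^2-2b\|t_0\|-b^2 .
\]
Since $F(0)=\sigma^2+\|t_0\|^2$, inequality~\eqref{eq:reverse} at $p=0$ gives
\[
\|m_\star\|^2\ge F(0)-F(m_\star)\ge(\|t_0\|+b)^2 .
\]
This proves the first inequality. The second holds because all points of $[m_\star]$ have the same norm. For the third, the triangle inequalities in $Q$ and in $L^2$ give $d_Q([t_0],[m_\star])\le\sqrt{F(t_0)}+\sqrt{F(m_\star)}$, and $F(m_\star)\le F(t_0)\le\sigma^2$.
\end{proof}

In the notation of Section~\ref{sec:analysis}, $b=(a_\star-1)\|t_0\|$. Under~\eqref{eq:fold}, the better of the two lower bounds in~\cite[Theorem~4.2]{DATP} is the positive root $\delta$ of
\[
\delta^2+2\delta\big(\|t_0\|+\E\|X\|\big)=b^2 .
\]
Hence $\delta<b$, and that theorem follows as well. The bound $b$ can also be read off from the formula for $\|m_\star\|$ obtained in~\cite{DPA,DATP2} by radial minimisation.

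\begin{example}
For $G=O(n)$ acting on $\R^n$, we have $F(m)=\E\big((\|X\|-\|m\|)^2\big)$. The bias is $\E\|X\|-\|t_0\|$, which equals $b$. So the lower bound is attained for every noise.
\end{example}

\section{Inconsistency when the template is a fixed point}\label{sec:fixed}

If $g\cdot t_0=t_0$ for all $g$, then all points of an orbit are equally far from $t_0$, and~\eqref{eq:fold} fails. The quotient variance nevertheless decreases at first order in some direction.

\subsection{Results}

\begin{theorem}[{\cite[Theorem~5.2]{DATP}}]\label{thm:hilbert}
In the setting of Section~\ref{sec:def}, suppose that $t_0$ is a fixed point and that some point of the support of $X$ is not. Then $[t_0]$ is neither a Fr\'echet mean nor a Karcher mean of $[X]$.
\end{theorem}

In the next statement, $M$ is a complete connected finite-dimensional Riemannian manifold, and $G$ preserves its geodesic distance $d$. We set $F(m)=\E(\inf_g d(m,g\cdot X)^2)$ and write $C(t_0)$ for the cut locus of $t_0$.

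\begin{theorem}[{\cite[Theorem~5.1]{DATP}}]\label{thm:manifold}
Let $t_0\in M$ be a fixed point, and let $X$ be a random variable in $M$ with $\E(d(t_0,X)^2)<\infty$ and $\Prob(X\in C(t_0))=0$. If some point of the support of $X$ is not fixed, then $[t_0]$ is neither a Fr\'echet mean nor a Karcher mean of $[X]$.
\end{theorem}

The original statement also assumes that $t_0$ is a Fr\'echet mean of $X$ in $M$. We do not need this.

\subsection{Proofs of these theorems}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
As in~\cite{DPA}, choose $x_0$ in the support and $g_0\in G$ such that $v=g_0\cdot x_0\ne x_0$. The open set $\{x:\|g_0\cdot x-v\|<\|x-v\|\}$ contains $x_0$, so $D(v)>0$. The bracket in~\eqref{eq:D} is linear in $m$ and vanishes at the fixed point $t_0$. Hence $D(t_0+sv)=sD(v)$ for $s\ge0$, and
\[
F(t_0+sv)=F(t_0)-sD(v)+s^2\|v\|^2<F(t_0)
\]
for all small $s>0$.
\end{proof}

On a manifold we use the following standard facts~\cite{Sak}. On the open set $M\setminus C(t_0)$, the initial velocity $\log x\in T_{t_0}M$ of the minimising geodesic $[0,1]\to M$ from $t_0$ to $x$ is a continuous injective function of $x$, of norm $d(t_0,x)$. For such $x$, the function $d(\cdot,x)^2$ is differentiable at $t_0$ with gradient $-2\log x$. An isometry fixing $t_0$ preserves $C(t_0)$.

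\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Choose $g\in G$ moving a point of the support. The points moved by $g$ form an open set, so $\Prob(g\cdot X\ne X)>0$. Hence, for some vector $v$ of an orthonormal basis of $T_{t_0}M$, the integrable variables $A=\ip{\log X}{v}$ and $B=\ip{\log(g\cdot X)}{v}$ satisfy $\E|A-B|>0$. Put $c(s)=\exp_{t_0}(sv)$ and
\[
f(s)=\E\Big(\min\big\{d(c(s),X)^2,\ d(c(s),g\cdot X)^2\big\}\Big).
\]
Then $F(c(s))\le f(s)$, with equality at $s=0$. So it suffices to show that $0$ is not a local minimiser of $f$.

For $|s|\le1$, both squared distances are within $|s|(2d(t_0,X)+1)$ of their common value at $s=0$. By dominated convergence, the one-sided derivatives of $f$ are
\[
f'(0^+)=-2\E(\max\{A,B\}),\qquad f'(0^-)=-2\E(\min\{A,B\}).
\]
Thus $f'(0^+)<f'(0^-)$, whereas a local minimum requires $f'(0^-)\le0\le f'(0^+)$.
\end{proof}

The comparison of $X$ with a single translate $g\cdot X$ comes from~\cite{DATP}. There it is carried out on a small ball, after passing to the limit in conditional averages. Taking the minimum of the two distances removes this localisation. Excluding a concave corner at a mean is also the mechanism behind the theorem of Le and Barden on the cut locus~\cite{LB}. The conclusion is closely related to Huckemann's manifold stability theorem~\cite{Huc}.

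\section{Conclusion and discussion}

The main theorem of~\cite{DATP} comes down to the following statement: a consistent template must minimise the registration gain, and a folded one does not, because the gain is zero at the origin. Since the original proof was already short, the saving on this theorem is a matter of a few steps. It is larger for the companion results. Table~\ref{tab} compares the arguments. We have not revisited the upper bounds of~\cite{DATP} that depend on the group, nor its results on finite samples.

\begin{table}[ht]
\centering
\caption{What each proof uses.}\label{tab}
\smallskip
\begin{tabular}{|p{2.9cm}|p{4.1cm}|p{3.7cm}|}
\hline
Result of~\cite{DATP} & Original proof & Present proof\\ \hline
Theorem~4.1 (main theorem) & Reformulation by dot products, explicit parabola, position of its vertex & $D$ is convex and $D(0)=0$\\ \hline
Theorem~4.2 (lower bound) & Lipschitz estimate for $F$, quadratic equation & The same convexity, with a sharp bound\\ \hline
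Theorem~5.1 (fixed point, manifold) & Gradient of the variance, shrinking balls, $G$-valued simple functions & A corner of a function of one variable\\ \hline
Theorem~5.2 (fixed point, Hilbert space) & Adaptation of the manifold proof & $D(t_0+sv)=sD(v)$\\ \hline
\end{tabular}
\end{table}

Proposition~\ref{prop:general} bears on the question about non-isometric actions raised at the end of~\cite{DATP}, and studied for large noise in~\cite{DATP2}. When the data are deformed towards the candidate mean, as in~\eqref{eq:F}, inconsistency follows at any noise level from a single point $p$ with $D(p)<D(t_0)$. When the candidate mean is deformed towards the data, the bracket in~\eqref{eq:D} need no longer be affine, and our argument does not apply.

\end{document}
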